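\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BM}{\mathbb{M}}
\newcommand{\Hlie}{\mathfrak{h}}
\newcommand{\BQ}{\mathbf{Q}}
\newcommand{\BGG}{\mathcal{O}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CMw}{\mathcal{M}_{\mathrm{w}}}
\newcommand{\CW}{\mathscr{W}}
\newcommand{\SE}{\mathfrak{e}}
\newcommand{\qc}{\chi_{\mathrm{q}}}
\newcommand{\nqc}{\widetilde{\chi}_{\mathrm{q}}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\wtimes}{\mathbin{\bar{\otimes}}}
\newcommand{\Bd}{\mathbf{d}}
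\newcommand{\Be}{\mathbf{e}}
\newcommand{\Bm}{\mathbf{m}}
\newcommand{\Bw}{\mathbf{w}}
\allowdisplaybreaks

\begin{document}
\title{Elliptic Baxter relations from Verma modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of H.~Zhang's theorems on category $\mathcal O$ for the elliptic quantum group of $\mathfrak{sl}_N$: the existence of asymptotic modules, the generalized Baxter relations, and the three-term Baxter TQ relations. We show that the elliptic quantum minors are triangular in a monomial basis of every Verma module. Parabolic Verma modules then serve as asymptotic modules, and their q-characters are sums over plane partitions. The proof needs no inductive system, no T-system and no interpolation of theta functions.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $N\geq 2$, let $\Gamma=\BZ+\BZ\tau$ with $\mathrm{Im}\,\tau>0$, and let $\hbar\in\BC\setminus(\mathbb Q+\mathbb Q\tau)$. These data define Felder's elliptic quantum group $\CE=\CE_{\tau,\hbar}(\mathfrak{sl}_N)$ \cite{F}, which acts by difference operators in a dynamical parameter $\lambda$. H.~Zhang \cite{Z} singled out a category $\BGG$ of $\CE$-modules, on which the quantum minors are triangular with diagonal entries free of $\lambda$. We reprove his three main results, under the same hypotheses.
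\begin{itemize}
\item[(i)] Theorem \ref{thm:asym}: the Kirillov--Reshetikhin (KR) modules $W^{(r)}_{n,x}$ continue analytically in $n$ to \emph{asymptotic modules} $\CW^{(r)}_{d,x}$ in category $\BGG$, whose normalized q-character is the limit of those of the KR modules \cite[Proposition 4.10]{Z}.
\item[(ii)] Theorem \ref{thm:gen}: the generalized Baxter relations, which express finite-dimensional modules through ratios of asymptotic modules \cite[Theorem 4.15]{Z}.
\item[(iii)] Theorem \ref{thm:TQ} and Corollary \ref{cor:TQ}: the q-characters of the modules $D^{(r,t)}_{k,a}$ and the three-term Baxter TQ relations \cite[Theorem 5.1, Corollary 5.2]{Z}.
\end{itemize}

The models for (i), (ii) and (iii) are results on Borel subalgebras of affine quantum groups, found in \cite{HJ}, in \cite{FH} and in \cite{FJMM,FH2,HL} respectively. The elliptic case $N=2$ is due to Felder--Zhang \cite{FZ}. Later work treats Yangians \cite{Z2} and Borel or shifted algebras \cite{HN,KLLPW}. For $\CE$ with $N>2$ we know of no proof other than that of \cite{Z}.

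That proof starts from finite-dimensional modules. A tableau formula gives an extended T-system, the T-system gives fusion maps, and these give an inductive system of KR modules. The matrix entries are computed as functions of $n$. The defining relations and the triangularity are then carried over to complex $n$ by checking double periodicity case by case.

\medskip

We start instead from the Verma modules of Tarasov--Varchenko \cite{TV}, which exist for all complex weights. The difficulty is to show that they lie in category $\BGG$; a direct proof of this kind is asked for in \cite[Remark 4.12]{Z}. Two observations replace the chain of arguments above.

First, after an explicit rescaling, ordered monomials in the lowering operators triangularize all the minors of a Verma module (Proposition \ref{prop:verma}). This is proved by sorting words. Results (i) and (ii) follow on passing to a parabolic quotient.

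Second, the upper bound needed for (iii) can be read off from the kernel of $\CW^{(r)}_{n,x}\to W^{(r)}_{n,x}$, where it comes from plane partitions with one tall column. This removes the T-system. For the lower bound we keep Zhang's argument, and we give it in full.

Our asymptotic modules have the KR modules as quotients. According to \cite[Remark 4.12]{Z}, those of \cite{Z} are their contragredients. The two families have the same q-characters and hence the same classes, so (ii) and (iii) are exactly the identities of \cite{Z}.

No result proved in \cite{Z} is used. About elliptic quantum groups we quote four earlier results, labelled (A)--(D) below. All of them are also inputs to the proofs in \cite{Z}, except that we take from \cite{TV} the Verma modules as well as their irreducible quotients.

\medskip

Section \ref{sec:pre} recalls category $\BGG$. Section \ref{sec:verma} computes the q-characters of Verma modules. Section \ref{sec:asym} proves (i) and (ii), and Section \ref{sec:TQ} proves (iii).

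\section{Elliptic quantum groups and category $\BGG$}\label{sec:pre}

This section fixes the setting, in the conventions of \cite[\S1]{Z}.

\subsection{Modules and minors.}
Let $\theta$ be the odd Jacobi theta function, whose zeros are simple and form $\Gamma$. Let $\Hlie=\BC^N/\BC(1,\dots,1)$, and write $\epsilon_i$ for the standard basis vectors of $\BC^N$ and for their images. Put
$$\alpha_i=\epsilon_i-\epsilon_{i+1},\qquad \varpi_i=\epsilon_1+\dots+\epsilon_i,\qquad \BQ_-=\sum_{i<N}\BZ_{\leq0}\,\alpha_i.$$
Let $\BM$ be the field of meromorphic functions of $\lambda\in\Hlie$, and set $\lambda_{ij}=\lambda_i-\lambda_j$. Vector spaces are over $\BM$. On an $\Hlie$-graded space $X$, the symbol $g(\lambda,\eta)$ denotes the operator which multiplies $X[\gamma]$ by $g(\lambda,\lambda+\hbar\gamma)$.

The non-zero entries of the R-matrix are $R^{ii}_{ii}=1$ and, for $i\neq j$,
$$R^{ij}_{ij}(z;\lambda)=\frac{\theta(z)\theta(\lambda_{ij}-\hbar)}{\theta(z+\hbar)\theta(\lambda_{ij})},\qquad
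R^{ji}_{ij}(z;\lambda)=\frac{\theta(z+\lambda_{ij})\theta(\hbar)}{\theta(z+\hbar)\theta(\lambda_{ij})}.$$
An \emph{$\CE$-module} is an $\Hlie$-graded space $X$ with finite-dimensional weight spaces and $\BC$-linear operators $L_{ij}(z):X[\gamma]\to X[\gamma+\epsilon_j-\epsilon_i]$. Their matrix entries are meromorphic in $(z,\lambda)$, they satisfy $L_{ij}(z)g(\lambda)=g(\lambda+\hbar\epsilon_j)L_{ij}(z)$, and
\begin{equation}\label{RLL}
\sum_{p,q}R^{pq}_{mn}(z-w;\eta)L_{pi}(z)L_{qj}(w)=\sum_{p,q}R^{ij}_{pq}(z-w;\lambda)L_{nq}(w)L_{mp}(z).
\end{equation}
The tensor product $X\wtimes Y$ is $X\otimes_\BC Y$ modulo $g(\lambda)u\otimes v=u\otimes g(\eta)v$. The field $\BM$ acts on the second factor, and $L_{ij}(z)$ acts by $\sum_k L_{ik}(z)\otimes L_{kj}(z)$.

For $1\leq s\leq N$ define the \emph{quantum minor}, called $\mathcal D_{N-s+1}(z)$ in \cite{Z}, by
\begin{multline*}
\Delta_s(z)=\prod_{s\leq i<j}\frac{\theta(\lambda_{ij})}{\theta(\eta_{ij})}\\
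\times\sum_\sigma\sgn(\sigma)L_{\sigma(N),N}(z)L_{\sigma(N-1),N-1}(z+\hbar)\cdots L_{\sigma(s),s}(z+(N-s)\hbar),
\end{multline*}
where $\sigma$ runs over the permutations of $\{s,\dots,N\}$. This operator preserves weights, and it shifts both $\lambda$ and $\eta$ by $\hbar(\epsilon_s+\dots+\epsilon_N)$.
\begin{itemize}
\item[(A)] \cite[Proposition 2.1]{TV}, \cite[Appendix E]{K}. The determinant $\Delta_1(z)$ is central and grouplike.
\end{itemize}
The relations \eqref{RLL} with $i,j,m,n\geq s$ are those of $\CE_{\tau,\hbar}(\mathfrak{sl}_{N-s+1})$, whose determinant is $\Delta_s(z)$. So $\Delta_s(z)$ commutes with $L_{ij}(w)$ for $i,j\geq s$.

Call a vector \emph{singular} if it is killed by all $L_{ij}(z)$ with $i>j$. Set $\hat L_k(z)=L_{kk}(z)\prod_{j>k}\theta(\lambda_{kj})/\theta(\eta_{kj})$. On a space of singular vectors which is stable under the $L_{kk}(z)$, we have
\begin{equation}\label{top}
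\Delta_s(z)=\hat L_N(z)\hat L_{N-1}(z+\hbar)\cdots\hat L_s(z+(N-s)\hbar).
\end{equation}
Indeed, for $\sigma\neq1$ the rightmost non-diagonal factor $L_{\sigma(i),i}$ has $\sigma(i)>i$. Only operators with indices $\geq s$ enter this argument.

\subsection{Highest weights and q-characters.}
Let $\CMw$ be the group of tuples $(f_1,\dots,f_N;\gamma)$, where $\gamma\in\Hlie$ and the $f_k(z)$ are non-zero meromorphic functions, modulo rescaling the $f_k$ by constants of product $1$. A \emph{highest weight vector} of highest weight $(f_1,\dots,f_N;\gamma)$ is a singular vector $\omega\neq0$ of weight $\gamma$ with $\hat L_k(z)\omega=f_k(z)\omega$ for all $k$.
\begin{itemize}
\item[(B)] \cite[Lemma 2.3, Theorem 2.8]{C}. The module generated by $\omega$ has its weights in $\gamma+\BQ_-$, and its $\gamma$-weight space is $\BM\omega$. Its irreducible quotient $S(\Be)$ is determined by the highest weight $\Be\in\CMw$. The singular vectors of $S(\Be)$ are the multiples of $\omega$.
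\end{itemize}

\begin{defi}\cite{Z}
A module $X$ is in category $\BGG$ if its weights lie in finitely many cones $\gamma+\BQ_-$, and each weight space has an ordered basis in which all the $\Delta_s(z)$ are upper triangular, with non-zero diagonal entries independent of $\lambda$. Write the diagonal entry of $\Delta_s(z)$ at a basis vector of weight $\gamma$ as
\begin{equation}\label{entry}
\prod_{p=s}^Nf_p(z+(N-p)\hbar).
\end{equation}
Then $(f_1,\dots,f_N;\gamma)\in\CMw$ is an \emph{e-weight} of $X$. The \emph{q-character} $\qc(X)$ is the formal sum of the e-weights of all the basis vectors.
\end{defi}

The ordinary character is $\ch X=\sum_\gamma\dim X[\gamma]\,e^\gamma$. Inequalities between formal sums are meant coefficientwise. The Grothendieck group $K_0(\BGG)$ is completed as for Kac--Moody algebras: infinite sums of irreducible classes are allowed, provided the corresponding direct sum is in $\BGG$. The next statement is from \cite[\S1]{Z}, and we include its proof.

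\begin{prop}\label{prop:O}
Category $\BGG$ is closed under subquotients and tensor products, and its irreducible objects are highest weight modules. The map $\qc$ is an injective ring homomorphism on $K_0(\BGG)$.
\end{prop}
\begin{proof}
Triangularity means that each weight space has a composition series, under the $\Delta_s(z)$, whose factors are lines spanned by common eigenvectors with eigenvalues free of $\lambda$. By the Jordan--H\"older theorem this property passes to subquotients, and the factors are unique. Rescaling an eigenvector by $\varphi(\lambda)$ multiplies its $s$-th eigenvalue by $\varphi(\lambda+\hbar(\epsilon_s+\dots+\epsilon_N))/\varphi(\lambda)$. This ratio is constant if the new eigenvalue is free of $\lambda$, and it is $1$ for $s=1$. So $\qc$ is well defined and additive.

Expand $\Delta_s(z)$ on $X\wtimes Y$. By (A) for $\mathfrak{sl}_{N-s+1}$, the terms whose intermediate indices are all $\geq s$ add up to $\Delta_s(z)\otimes\Delta_s(z)$. Every other term changes the weight of the first factor by a vector of $\BZ^N$, of coordinate sum zero, whose first non-zero coordinate is positive. The product basis can thus be ordered so as to be triangular, and $\qc(X\wtimes Y)=\qc(X)\qc(Y)$.

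In a weight space of maximal weight, the first basis vector is a highest weight vector, by Eq.\eqref{top} and the injectivity of the $\Delta_s(z)$. So each irreducible object is some $S(\Be)$. By (B), its q-character is $\Be$ plus terms of lower weight, and injectivity follows.
\end{proof}

In particular, if an e-weight $\Be$ of $X$ has maximal weight, then $S(\Be)$ is a composition factor of $X$. When $\qc(X)$ is $\Be$ plus terms of lower weight, we define the \emph{normalized q-character} by $\nqc(X)=\Be^{-1}\qc(X)$.

\subsection{Monomials.}
We identify a function $g(z)$ with $(g,\dots,g;0)\in\CMw$. Multiplying all the $L_{ij}(z)$ by $g(z)$ multiplies a q-character by $g$. Applied to the trivial module, this gives a one-dimensional module $S(g)$.

Set $\ell_i=\frac{N-i-1}2$. For $a\in\BC$ and $0\leq i\leq N$, let $\Psi_{i,a}\in\CMw$ have weight $a\varpi_i$, its first $i$ components equal to $\theta(z+(a-\ell_i)\hbar)$, and the others equal to $1$. Let $\CP$ be the group generated by the ratios $\Psi_{i,a}/\Psi_{i,b}$. For $1\leq i<N$ it contains
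\begin{equation}\label{A}
A_{i,a}=\frac{\Psi_{i,a+1}}{\Psi_{i,a-1}}\prod_{s=i\pm1}\frac{\Psi_{s,a-\frac12}}{\Psi_{s,a+\frac12}}.
\end{equation}
Multiplication by $A_{i,a}^{-1}$ lowers the weight by $\alpha_i$. It changes the product \eqref{entry} only for $s=i+1$, and there by the factor
\begin{equation}\label{step}
\frac{\theta(z+(a+\ell_i+1)\hbar)}{\theta(z+(a+\ell_i)\hbar)}.
\end{equation}
So $A_{i,a}$ depends only on $i$ and on $a$ modulo $\hbar^{-1}\Gamma$. As $\hbar$ has infinite order in $\BC/\Gamma$, the zeros and poles of \eqref{step} show that there are no other multiplicative relations. We treat the $A_{i,a}^{-1}$ as independent variables, and a \emph{monomial} means a product of them.

We also need the necessary condition for finite dimension, which is a statement about $\mathfrak{sl}_2$ applied to each ratio $f_i/f_{i+1}$.
\begin{itemize}
\item[(C)] \cite[Theorem 5.1]{C}; see also \cite{FV} and \cite[\S4]{FZ}. If $S(\Be)$ in category $\BGG$ is finite-dimensional, then $\Be$ is a function $g(z)$ times a product of ratios $\Psi_{i,a}/\Psi_{i,b}$ with $1\leq i<N$ and $a-b\in\BZ_{\geq0}+\hbar^{-1}\Gamma$.
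\end{itemize}

\section{Small elliptic quantum group and Verma modules}\label{sec:verma}

We show that Verma modules lie in category $\BGG$ and compute their q-characters.

\subsection{Verma modules of Tarasov--Varchenko.}
The small elliptic quantum group acts through operators $t_{ij}$, for $1\leq i,j\leq N$. The operator $t_{ij}$ adds $\epsilon_i-\epsilon_j$ to weights, and $t_{ij}\,g(\lambda,\eta)=g(\lambda+\hbar\epsilon_i,\eta+\hbar\epsilon_j)\,t_{ij}$. With $\rho(u)=\theta(u-\hbar)/\theta(u)$, the relations are, for $i\neq k$ and $j\neq l$,
\begin{gather}
t_{ij}t_{il}=t_{il}t_{ij},\qquad \theta(\lambda_{ik}+\hbar)\,t_{ij}t_{kj}=\theta(\lambda_{ik}-\hbar)\,t_{kj}t_{ij},\label{R1}\\
\rho(\eta_{jl})\,t_{ij}t_{kl}-\rho(\lambda_{ik})\,t_{kl}t_{ij}=-\frac{\theta(\hbar)\theta(\lambda_{ik}+\eta_{jl})}{\theta(\lambda_{ik})\theta(\eta_{jl})}\,t_{il}t_{kj}.\label{R2}
\end{gather}
Set $\hat t_k=t_{kk}\prod_{j>k}\theta(\lambda_{kj})/\theta(\eta_{kj})$.
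\begin{itemize}
\item[(D)] \cite[Corollary 3.4, \S4, Theorem 5.9]{TV}. For each $\mu\in\BC^N$ these relations have a representation $M(\mu)$, of character $e^\mu\prod_{i<j}(1-e^{\epsilon_j-\epsilon_i})^{-1}$, generated by a vector $\omega$ of weight $\mu$ with $t_{ij}\omega=0$ for $i<j$ and $\hat t_k\omega=\omega$ for all $k$. Lift its weights to $\mu+\BQ_-\subset\BC^N$. Then $M(\mu)$ is an $\CE$-module under
$$L_{ij}(z)u=\theta(z+\lambda_{ij}+\gamma_i\hbar)\,t_{ji}u,\qquad\text{where $\gamma$ is the weight of $t_{ji}u$}.$$
If all $\mu_i-\mu_{i+1}\in\BZ_{\geq0}$, its irreducible quotient has the character of the irreducible $\mathfrak{sl}_N$-module of highest weight $\mu$.\footnote{In \cite{TV} the diagonal generators may act on $\omega$ through any multiplicative cocycle; we normalize them as in \cite[\S2.2]{Z}. The evaluation parameter is $\frac1N\sum_i\mu_i$.}
\end{itemize}
The $L_{ij}(z)$ and the $t_{ij}$ have the same invariant graded subspaces, and $\hat L_k(z)=\theta(z+\gamma_k\hbar)\,\hat t_k$ in weight $\gamma$.

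A \emph{multiplier} is an operator acting on each weight space by an element of $\BM$. Multipliers can be moved to the left of any word in the $t_{ij}$, and $\langle\cdots\rangle$ denotes the span with multipliers as coefficients. Call $i$ the row and $j$ the column of $t_{ij}$. Since $\rho(\eta_{jl})$ and $\rho(\lambda_{ik})$ are invertible, Eqs.\eqref{R1}--\eqref{R2} give two rules, valid for all indices:
\begin{align*}
\text{row rule:}&\quad t_{ij}t_{kl}\in\langle t_{kl}t_{ij},\ t_{kj}t_{il}\rangle,\\
\text{column rule:}&\quad t_{ij}t_{kl}\in\langle t_{kl}t_{ij},\ t_{il}t_{kj}\rangle.
\end{align*}
So the rows of a word can be put in any chosen order, at the cost of permuting its columns, and vice versa. The multisets of rows and of columns do not change.

\subsection{Branching.}
For $s<p$ we rescale the lowering operator $t_{ps}$ as follows:
$$\hat t_{ps}=g_{ps}\,t_{ps},\qquad g_{ps}=\prod_{s<j<p}\frac1{\theta(\eta_{sj})}\ \prod_{j>p}\frac{\theta(\lambda_{pj}+\hbar)}{\theta(\eta_{sj}+\hbar)}.$$

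\begin{lem}\label{lem:gauge}
Let $k,p>s$. The commutator $\hat t_k\hat t_{ps}-\hat t_{ps}\hat t_k$ lies in $\langle t_{pk}t_{ks}\rangle$ if $p>k$, is zero if $p=k$, and lies in $\langle t_{ks}t_{pk}\rangle$ if $p<k$.
\end{lem}
\begin{proof}
Write $g=g_{ps}$ and $\hat t_k=\varphi\,t_{kk}$, so that $\varphi=\prod_{j>k}\theta(\lambda_{kj}+\hbar)/\theta(\eta_{kj}+\hbar)$. Put $g'=g(\lambda+\hbar\epsilon_k,\eta+\hbar\epsilon_k)$ and $\varphi'=\varphi(\lambda+\hbar\epsilon_p,\eta+\hbar\epsilon_s)$. The commutator is
$$\varphi g'\Big(t_{kk}t_{ps}-\frac g{g'}\,\frac{\varphi'}{\varphi}\,t_{ps}t_{kk}\Big).$$
Note that $\rho(-u)=\theta(u+\hbar)/\theta(u)$.

If $p>k$, then $g/g'=\rho(\eta_{sk})$ and $\varphi'/\varphi=\rho(\lambda_{pk})^{-1}$. Apply Eq.\eqref{R2} with first product $t_{ps}t_{kk}$.

If $p=k$, then $g/g'=\prod_{j>k}\theta(\lambda_{kj}+\hbar)/\theta(\lambda_{kj}+2\hbar)=\varphi/\varphi'$. Apply Eq.\eqref{R1}.

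If $p<k$, then $g/g'=\rho(\lambda_{kp})/\rho(\eta_{ks})$ and $\varphi'=\varphi$. Apply Eq.\eqref{R2} with first product $t_{kk}t_{ps}$.
\end{proof}

Let $\SE_s$ be the algebra generated by the multipliers and the $t_{ij}$ with $i,j\geq s$. A weight vector $u$ in an $\SE_s$-subquotient of $M(\mu)$ is called \emph{$s$-standard} if $t_{ij}u=0$ for $s\leq i<j$ and $\hat t_ku=u$ for $k\geq s$. We allow $u=0$.

\begin{lem}\label{lem:branch}
Let $u$ be $s$-standard, with $s<N$. For $m=(m_{s+1},\dots,m_N)\in\BZ_{\geq0}^{N-s}$ put
$$u_m=\hat t_{Ns}^{\;m_N}\cdots\hat t_{s+1,s}^{\;m_{s+1}}\,u.$$
Order the $m$ by increasing $\sum_p p\,m_p$, breaking ties arbitrarily. Then $\SE_su=\sum_m\SE_{s+1}u_m$, and $u_m$ is $(s+1)$-standard modulo $X_{<m}=\sum_{m'<m}\SE_{s+1}u_{m'}$.
\end{lem}
\begin{proof}
By Eq.\eqref{R1}, a word in the $t_{ps}$ with $p>s$ sends $u$ to a multiple of the $u_m$ with the same rows. Now take any word of $\SE_s$ and move the rows equal to $s$ to the right end. The letters $t_{sj}$ preserve $\BM u$, so we may drop them. In the remaining word move the columns equal to $s$ to the right end. This proves the first assertion.

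For the second, fix $s<i\leq j$. The column rule has two consequences.
\begin{itemize}
\item[(a)] A word of $\SE_s$ which has a column equal to $j$, and all of whose rows are $<j$, kills $u$. Indeed, move that column to the right end.
\item[(b)] If one letter $\hat t_{ps}$ of $u_m$ with $p>i$ is replaced by an element of $\langle t_{pj}t_{is}\rangle$, the result lies in $X_{<m}$. Indeed, move the column $j$ to the left end. It meets only rows $>i$, so we get a combination of vectors $t_{qj}u_{m'}$ with $q>i$ and $m'=m+\epsilon_i-\epsilon_q<m$.
\end{itemize}
Suppose $i<j$. In $t_{ij}u_m$, move $t_{ij}$ past the letters with $p>i$ by the row rule $t_{ij}t_{ps}\in\langle t_{ps}t_{ij},\,t_{pj}t_{is}\rangle$. The extra terms lie in $X_{<m}$ by (b), and $t_{ij}\hat t_{is}^{\;m_i}\cdots\hat t_{s+1,s}^{\;m_{s+1}}u=0$ by (a). So $t_{ij}u_m\in X_{<m}$.

Suppose $i=j$. In $\hat t_iu_m$, move $\hat t_i$ past all the letters by Lemma \ref{lem:gauge}. The extra terms lie in $X_{<m}$ by (b) when $p>i$, and vanish by (a) when $p<i$. Since $\hat t_iu=u$, we get $\hat t_iu_m-u_m\in X_{<m}$.
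\end{proof}

\subsection{The q-character.}
To an array of complex numbers $h=(h_{sp})_{1\leq s\leq p\leq N}$ attach the element $\Be(h)=(f_1,\dots,f_N;\gamma)$ of $\CMw$ defined by
$$\prod_{p\geq s}f_p(z+(N-p)\hbar)=\prod_{p\geq s}\theta(z+h_{sp}\hbar),\qquad \sum_{p\geq s}(\gamma_p+N-p)=\sum_{p\geq s}h_{sp}$$
for all $s$. It depends only on the multiset of entries in each row $(h_{sp})_{p\geq s}$. By Eq.\eqref{step}, raising an entry in row $i+1$ from $c$ to $c+1$ multiplies $\Be(h)$ by $A^{-1}_{i,c-\ell_i}$.

Call $h$ a \emph{pattern of type $\mu$} if $h_{1p}=\mu_p+N-p$ for all $p$, and $h_{s+1,p}-h_{sp}\in\BZ_{\geq0}$ for all $s<p$.

\begin{prop}\label{prop:verma}
For every $\mu\in\BC^N$ the module $M(\mu)$ is in category $\BGG$, and $\qc(M(\mu))$ is the sum of the $\Be(h)$ over the patterns of type $\mu$.
\end{prop}
\begin{proof}
Given $h$, put $y_s=\hat t_{Ns}^{\;m_N}\cdots\hat t_{s+1,s}^{\;m_{s+1}}$, where $m_p=h_{s+1,p}-h_{sp}$.

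\medskip
\noindent\emph{Claim.} Let $u$ be $s$-standard of weight $\nu$. Put $h_{sp}=\nu_p+N-p$, and let the later rows of $h$ vary as in a pattern. The vectors $y_{N-1}\cdots y_su$ span $\SE_su$. They can be ordered so that, for all $i\geq s$, the operator $\Delta_i(z)$ multiplies each of them by $\prod_{p\geq i}\theta(z+h_{ip}\hbar)$ modulo the span of the earlier ones.

\medskip
First take $i=s$. By Eq.\eqref{top}, $\Delta_s(z)u=\prod_{p\geq s}\theta(z+h_{sp}\hbar)\,u$. For $j,k\geq s$, the operator $\Delta_s(z)$ commutes with $L_{jk}(w)$ and with functions of $\lambda_{jk}$, $\eta_{jk}$ and the weight. Hence it commutes with $t_{kj}$, and with $y_s,\dots,y_{N-1}$. This settles the case $i=s$, for any order.

The rest follows by descending induction on $s$, starting from $\SE_Nu=\BM u$. Lemma \ref{lem:branch} filters $\SE_su$ by $\SE_{s+1}$-submodules whose successive quotients are generated by the $(s+1)$-standard vectors $u_m=y_su$. For $p>s$ the $p$-th coordinate of the weight of $u_m$ is $\nu_p+m_p=h_{s+1,p}-N+p$. Apply the induction hypothesis to each quotient, and order the vectors first by $m$. This proves the claim.

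Now take $s=1$ and $u=\omega$. The spanning vectors are indexed by the multisets of negative roots. By the character in (D), their number in each weight is the dimension of the weight space. So they form a basis.
\end{proof}

For $\mathfrak{gl}_N$, such filtrations and monomial bases are familiar from Gelfand--Tsetlin theory; see \cite{BK,MoY}. The elliptic point is Lemma \ref{lem:gauge}, which removes $\lambda$ from the diagonal. Gelfand--Tsetlin bases for level-zero modules over $U_{q,p}(\widehat{\mathfrak{gl}}_N)$ are constructed by other means in \cite{KM}.

\section{Asymptotic representations}\label{sec:asym}

We now pass to parabolic quotients of Verma modules. Fix $1\leq r<N$, and call $\{1,\dots,r\}$ and $\{r+1,\dots,N\}$ the two \emph{blocks}. A generator $t_{ij}$ is \emph{lower} if $j\leq r<i$, \emph{upper} if $i\leq r<j$, and \emph{Levi} otherwise. Let $\mathfrak S$ be the group of permutations preserving the blocks. For $\sigma\in\mathfrak S$ define $\mu^\sigma$ by $\mu^\sigma_p-p=\mu_{\sigma(p)}-\sigma(p)$.

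\begin{lem}\label{lem:par}
Suppose $\mu$ is constant on each block. Then $M(\mu)$ has a quotient $P(\mu)$ in which the words in the lower generators, sorted by column and then by row, send $\omega$ to a basis. In $K_0(\BGG)$ we have
\begin{equation}\label{BGG}
[P(\mu)]=\sum_{\sigma\in\mathfrak S}\sgn(\sigma)\,[M(\mu^\sigma)].
\end{equation}
\end{lem}
\begin{proof}
For a graded subspace $Z$, let $\CU Z$ be the span of its images under all words in the lower generators. Sorted words suffice, by the column rule and Eq.\eqref{R1}. Hence
$$\ch\CU Z\leq\Pi\cdot\ch Z,\qquad\text{where }\Pi=\prod_{j\leq r<p}(1-e^{\epsilon_p-\epsilon_j})^{-1}.$$
Apply the row rule to the Levi generators of the first block, and the column rule to the other Levi generators and to the upper ones. This gives
\begin{equation}\label{levi}
\begin{aligned}
\text{Levi}\cdot\text{lower}&\subset\langle\text{lower}\cdot\text{Levi}\rangle,\\
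\text{upper}\cdot\text{lower}&\subset\langle\text{lower}\cdot\text{upper},\ \text{Levi}\cdot\text{Levi}\rangle.
\end{aligned}
\end{equation}
So $\CU Z$ is a submodule whenever $Z$ is stable under the Levi generators and killed by the upper ones.

Let $V$ be the irreducible quotient of $M(\mu)$. We show by induction on $p-i$ that $t_{pi}\omega=0$ in $V$ when $i<p$ lie in the same block. For $p=i+1$, apply Eq.\eqref{R2} with first product $t_{i,i+1}t_{i+1,i}$ to $\omega$. The right side contains the factor $\theta((\mu_{i+1}-\mu_i)\hbar)=0$, so $t_{i,i+1}$ kills $t_{i+1,i}\omega$. The other $t_{jk}$ with $j<k$ kill it for reasons of weight. It is therefore singular, and zero by (B). For $p>i+1$, use Eq.\eqref{R2} with first product $t_{p,i+1}t_{i+1,i}$. The left side kills $\omega$, and the right side gives $t_{pi}\omega$ times a non-zero function.

It follows that $V=\CU\omega$. Let $\BM\omega\oplus Z$ be the sum of the weight spaces $M(\mu)[\gamma]$ for which $\mu-\gamma$ does not involve $\alpha_r$, with $Z$ collecting those with $\gamma\neq\mu$. This sum is stable under the Levi generators and killed by the upper ones. The same holds for $Z$, which is the kernel of its map to $V$. So $\CU Z$ is a submodule and $M(\mu)=\CU\omega+\CU Z$. The upper bounds $\Pi e^\mu$ and $\Pi\ch Z$ for the two summands add up to $\ch M(\mu)$. Hence both are attained and the sum is direct. Put $P(\mu)=M(\mu)/\CU Z$.

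The two sides of Eq.\eqref{BGG} have the same character, by Weyl's denominator formula for $\mathfrak S$. Consider a composition factor of some $M(\mu^\sigma)$, with highest weight vector of weight $\nu$. Since $\hat t_k$ does not depend on $z$, its highest weight has components $c_k\,\theta(z+\nu_k\hbar)$ with $c_k\in\BC^\times$. The determinant $\Delta_1(z)$ acts on all the $M(\mu^\sigma)$ by the same scalar, and this determines $c_1\cdots c_N$. So the composition factor is determined by $\nu$.

The difference of the two sides is thus a combination of irreducible classes with distinct top weights, and its character is zero. A maximal top weight in this combination could not cancel, so the difference is zero.
\end{proof}

For $d,x\in\BC$ put $\Bw^{(r)}_{d,x}=\Psi_{r,x+d}/\Psi_{r,x}$. Let $b=x-\ell_r$, and let $\mu$ equal $b+d$ on the first block and $b$ on the second. The \emph{asymptotic module} $\CW^{(r)}_{d,x}$ is $P(\mu)$ with the $L_{ij}(z)$ divided by $\theta(z+b\hbar)$. Its highest weight is $\Bw^{(r)}_{d,x}$. For $n\in\BZ_{\geq0}$, the irreducible quotient of $\CW^{(r)}_{n,x}$ is the \emph{KR module} $W^{(r)}_{n,x}=S(\Bw^{(r)}_{n,x})$.

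A \emph{plane partition} will mean a finite order ideal $\pi$ of $\{1,\dots,r\}\times\{1,\dots,N-r\}\times\BZ_{>0}$, and its elements are called boxes. Define
\begin{equation}\label{F}
F_{r,x}=\sum_\pi\ \prod_{(u,v,w)\in\pi}A^{-1}_{r-u+v,\;x+w-\frac{u+v}2}.
\end{equation}
Each non-constant term is divisible by $A^{-1}_{r,x}$. The terms which involve only the node $r$ come from the \emph{columns} $\{(1,1,w):w\leq l\}$, and they are $A^{-1}_{r,x}A^{-1}_{r,x+1}\cdots A^{-1}_{r,x+l-1}$.

\begin{theorem}\label{thm:asym}
Let $1\leq r<N$ and $d,x\in\BC$.
\begin{itemize}
\item[(1)] The module $\CW^{(r)}_{d,x}$ is in category $\BGG$, and $\qc(\CW^{(r)}_{d,x})=\Bw^{(r)}_{d,x}F_{r,x}$.
\item[(2)] For $n\in\BZ_{\geq0}$, the kernel of $\CW^{(r)}_{n,x}\to W^{(r)}_{n,x}$ has $n\varpi_r-(n+1)\alpha_r$ as its greatest weight. Consequently $F_{r,x}=\lim_{n\to\infty}\nqc(W^{(r)}_{n,x})$.
\item[(3)] In the basis of Lemma \ref{lem:par}, whose index set does not depend on $d$, the matrix entries of the $L_{ij}(z)$ on $\CW^{(r)}_{d,x}$ are meromorphic in $(d,z,\lambda)$.
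\end{itemize}
\end{theorem}
\begin{proof}
(1) By Proposition \ref{prop:verma} and Lemma \ref{lem:par}, $P(\mu)$ is in $\BGG$ and its q-character is $\sum\sgn(\sigma)\Be(h)$, summed over $\sigma\in\mathfrak S$ and the patterns $h$ of type $\mu^\sigma$. Draw $h$ as $N$ lattice paths, using a separate plane for each block. Path $p$ enters row $s$ at position $h_{sp}$. If $s<p$, it runs right to $h_{s+1,p}$ and steps to row $s+1$. If $s=p$, it runs right forever.

If paths in the same plane meet, take the first meeting point, ordering by plane, row and position. Exchange the initial segments of the two paths through it. This involution changes the sign of $\sigma$ and preserves the multiset of entries in each row of $h$. So only families of disjoint paths contribute.

In such a family, path $p$ lies to the right of all later paths of its block, as one sees in row $p$. So $\sigma=1$. With $n_{sp}=h_{sp}-h_{1p}$, disjointness now reads
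$$n_{s+1,p+1}\leq n_{sp}\qquad\text{for $s\leq p$, with $p$ and $p+1$ in the same block.}$$
Since $n_{1p}=0$, this forces $n_{sp}=0$ if $p\leq r$ or $s\leq p-r$. The other entries are
$$\pi_{uv}=n_{r-u+v+1,\;r+v}\qquad(1\leq u\leq r,\ 1\leq v\leq N-r).$$
The only condition on these non-negative integers is that they decrease weakly in $u$ and in $v$. So they are the heights of a plane partition. The box $(u,v,w)$ raises an entry of row $r-u+v+1$ from $c=b+N-r-v+w-1$ to $c+1$. As $c-\ell_{r-u+v}=x+w-\frac{u+v}2$, we obtain Eq.\eqref{F}.

(2) By Lemma \ref{lem:par} and (D), the two modules have the characters of the parabolic Verma module and the irreducible module of highest weight $n\varpi_r$ over $\mathfrak{sl}_N$. For those modules the kernel is generated by a non-zero singular vector of weight $n\varpi_r-(n+1)\alpha_r$.

(3) The action of $t_{ij}$ on a basis vector is found by applying Eq.\eqref{levi}, sorting, and evaluating Levi and upper generators on $\omega$. Among these only the $t_{kk}$ do not kill $\omega$, and their action is fixed by $\hat t_k\omega=\omega$. These steps do not depend on $d$. Their coefficients are ratios of theta functions in $(d,\lambda)$. Each factor in a denominator involves some $\lambda_{kl}$ with $k\neq l$, so the coefficients can be specialized at every $d$.
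\end{proof}

For affine quantum groups, parabolic Verma modules appear as analytic continuations of finite-dimensional modules in \cite{MY}. Alternating sums such as Eq.\eqref{BGG} are used for rational transfer matrices in \cite{BFLMS,FKT}. The involution in (1) is that of Lindstr\"om and Gessel--Viennot \cite{L,GV}.

For $r=0$ or $r=N$, let $\CW^{(r)}_{d,x}$ be the one-dimensional module $S(\Psi_{r,x+d}/\Psi_{r,x})$, and put $F_{r,x}=1$. Write $\CW_{r,x}=\CW^{(r)}_{x,0}$.

\begin{cor}\label{cor:comp}
For every $\Be\in\CP$ there is an irreducible module $S(\Be)$ in category $\BGG$, and $\nqc(S(\Be))$ is a sum of monomials. If $\Be'=\Be\prod_j\Psi_{r_j,a_j}/\Psi_{r_j,b_j}$, then
\begin{equation}\label{comp}
\nqc(S(\Be'))\leq\nqc(S(\Be))\prod_jF_{r_j,b_j}.
\end{equation}
\end{cor}
\begin{proof}
If $S(\Be)$ is in $\BGG$, then its tensor product with the $\CW^{(r_j)}_{a_j-b_j,b_j}$ has top e-weight $\Be'$, and so has $S(\Be')$ as a composition factor. This gives Eq.\eqref{comp}. The case $\Be=1$ gives the first assertion.
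\end{proof}

The q-character of $\CW_{r,x}$ is invertible as a formal sum, so $[\CW_{r,x}]$ is not a zero divisor. We may therefore invert these classes.

\begin{theorem}\label{thm:gen}
The class of a finite-dimensional module $V$ in category $\BGG$ can be written as
$$[V]=\sum_{j=1}^{\dim V}[S(\Bd_j)]\,\Bm_j,$$
where each $S(\Bd_j)$ is one-dimensional and each $\Bm_j$ is a product of ratios $[\CW_{r,x}]/[\CW_{r,y}]$ with $1\leq r<N$ and $x,y\in\BC$.
\end{theorem}
\begin{proof}
Apply (C) and Corollary \ref{cor:comp} to the composition factors of $V$. Each of the $\dim V$ terms of $\qc(V)$ is then a function $g(z)$ times a product of ratios $\Psi_{r,x}/\Psi_{r,y}$. The ratios with $r=N$ can be absorbed into $g$. By Theorem \ref{thm:asym}, $\Psi_{r,x}/\Psi_{r,y}=\qc(\CW_{r,x})/\qc(\CW_{r,y})$, and $g=\qc(S(g))$. The injectivity of $\qc$ completes the proof.
\end{proof}

This last deduction is the one made in \cite{FH,Z}.

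\section{Three-term TQ relations}\label{sec:TQ}

We compute the q-characters behind the three-term relations, by repeated use of Eq.\eqref{comp}. A complex number is \emph{generic} if it lies outside $\frac12\BZ+\hbar^{-1}\Gamma$. Let $\CQ_x$ be the set of monomials in the $A^{-1}_{i,x+c}$ with $c\in\frac12\BZ$. All the terms of $F_{r,x}$ lie in $\CQ_x$. If $a-x$ is generic, then $\CQ_a$ and $\CQ_x$ have no variable in common.

\begin{lem}\label{lem:irr}
Let $\Bm=\prod_j\Psi_{r_j,y_j}/\Psi_{r_j,x}$, with every $y_j-x$ generic. Then $\nqc(S(\Bm))=\prod_jF_{r_j,x}$. Equivalently, the tensor product of the $\CW^{(r_j)}_{y_j-x,x}$ is irreducible.
\end{lem}
\begin{proof}
We may assume $1\leq r_j<N$. We first show that the finite-dimensional tensor product $X_n$ of the KR modules $W^{(r_j)}_{n,x}$ is irreducible. A second composition factor would have highest weight $B\prod_j\Bw^{(r_j)}_{n,x}$, where $B\in\CQ_x$ is divisible by some $A^{-1}_{r_j,x}$. Choose a variable $A^{-1}_{i,x+c}$ dividing $B$ with $c\in\frac12\BZ$ minimal, so that $c\leq0$.

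The exponent of $\Psi_{i,a}$ in this highest weight, with $a$ taken modulo $\hbar^{-1}\Gamma$, is well defined: it is the order of $f_i/f_{i+1}$ at $z=(\ell_i-a)\hbar$. By Eq.\eqref{A}, the exponent of $\Psi_{i,x+c-1}$ is positive, and those of $\Psi_{i,x+c-2},\Psi_{i,x+c-3},\dots$ are zero. But each ratio allowed in (C) contributes at most $0$ to the sum of these exponents. This contradiction shows that $X_n$ is irreducible.

The highest weight of $X_n$ is $\Bm\prod_j\Psi_{r_j,x+n}/\Psi_{r_j,y_j}$, so Eq.\eqref{comp} gives
$$\nqc(X_n)\leq\nqc(S(\Bm))\prod_jF_{r_j,y_j}.$$
The terms on the left lie in $\CQ_x$, so by genericity the factors $F_{r_j,y_j}$ can be dropped. Letting $n\to\infty$ gives $\prod_jF_{r_j,x}\leq\nqc(S(\Bm))$. The reverse inequality is Eq.\eqref{comp} with $\Be=1$.
\end{proof}

The first step is the right-negativity argument of \cite{FM}. The second follows Claim 1 in the proof of \cite[Theorem 5.1]{Z}, which is modelled on \cite[Theorem 4.11]{FH}.

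For $1\leq r<N$, $k,a\in\BC$ and $t\in\BZ_{\geq0}$, set
$$\Bd^{(r,t)}_{k,a}=\frac{\Psi_{r,a+t}}{\Psi_{r,a}}\prod_{s=r\pm1}\frac{\Psi_{s,a-\frac12}}{\Psi_{s,a-\frac12-k}},\qquad D^{(r,t)}_{k,a}=S(\Bd^{(r,t)}_{k,a}).$$

\begin{theorem}\label{thm:TQ}
Let $1\leq r<N$, $t\in\BZ_{\geq0}$ and $a\in\BC$, and let $k$ be generic. Put $x=a-k-\frac12$. Then $D^{(r,0)}_{k,a}\cong\CW^{(r-1)}_{k,x}\wtimes\CW^{(r+1)}_{k,x}$, and
$$\qc(D^{(r,t)}_{k,a})=\Bd^{(r,t)}_{k,a}\Big(1+\sum_{l=1}^tA^{-1}_{r,a}A^{-1}_{r,a+1}\cdots A^{-1}_{r,a+l-1}\Big)\prod_{s=r\pm1}\qc(\CW^{(s)}_{0,x}).$$
\end{theorem}
\begin{proof}
The isomorphism is a case of Lemma \ref{lem:irr}. Write $\Bd=\Bd^{(r,t)}_{k,a}$, $D=S(\Bd)$ and $G=F_{r-1,x}F_{r+1,x}$. For $l\geq0$, Eq.\eqref{A} telescopes to
\begin{equation}\label{B}
B_l:=A^{-1}_{r,a}\cdots A^{-1}_{r,a+l-1}=\frac{\Psi_{r,a-1}\Psi_{r,a}}{\Psi_{r,a+l-1}\Psi_{r,a+l}}\prod_{s=r\pm1}\frac{\Psi_{s,a+l-\frac12}}{\Psi_{s,a-\frac12}}.
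\end{equation}
We must show that $\nqc(D)=(B_0+\dots+B_t)\,G$. Note that $a-x$ is generic.

\medskip
\noindent\emph{Claim 1.} $\nqc(D)\leq G\sum_{l\geq0}B_l$.

Let $n\geq0$ and $y=a-n-1$. By Theorem \ref{thm:asym}, the top e-weight $\Be_n$ of the kernel of $\CW^{(r)}_{n,y}\to W^{(r)}_{n,y}$ comes from the column $\pi_0$ of height $n+1$. Telescoping as in Eq.\eqref{B} gives
$$\Be_n=\frac{\Psi_{r,y-1}}{\Psi_{r,a}}\prod_{s=r\pm1}\frac{\Psi_{s,a-\frac12}}{\Psi_{s,y-\frac12}},\qquad
\Bd=\Be_n\,\frac{\Psi_{r,a+t}}{\Psi_{r,y-1}}\prod_{s=r\pm1}\frac{\Psi_{s,y-\frac12}}{\Psi_{s,x}}.$$
The module $S(\Be_n)$ is a composition factor of $\CW^{(r)}_{n,y}$, and each of its e-weights is $\Be_n$ times a monomial. So each comes from a plane partition $\pi$ whose term in $F_{r,y}$ is divisible by $A^{-1}_{r,y+n}$. Such a $\pi$ contains a box $(u,u,n+u)$, and hence contains $\pi_0$. By Eq.\eqref{comp},
$$\nqc(D)\leq G\,F_{r,y-1}\sum_{\pi\supseteq\pi_0}\ \prod_{(u,v,w)\in\pi\setminus\pi_0}A^{-1}_{r-u+v,\;y+w-\frac{u+v}2}.$$

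Fix a monomial $B$, of degree $m$. As $y=a-n-1$, we can take $n$ so large that no variable $A^{-1}_{i,y+c}$ with $c\in\frac12\BZ$ and $|c|\leq m+N$ divides $B$. Consider the coefficient of $B$ on the right. The non-constant terms of $F_{r,y-1}$ are divisible by $A^{-1}_{r,y-1}$ and do not contribute. A contributing $\pi$ has at most $m$ boxes outside $\pi_0$. A box of $\pi$ with $(u,v)\neq(1,1)$ would then have $w\leq m$, and would give an excluded variable. So $\pi$ is a column, of height $n+1+l$ say, and its term is $B_l$. This proves Claim 1.

\medskip
\noindent\emph{Claim 2.} We have $\nqc(D)\leq(B_0+\dots+B_t)\,G$, and $B_0,\dots,B_t$ occur in $\nqc(D)$.

Compare $D$ with the KR module $W=W^{(r)}_{t,a}$ in both directions, using Eq.\eqref{comp}:
$$\nqc(D)\leq\nqc(W)\,G,\qquad \nqc(W)\leq\nqc(D)\,F_{r-1,a-\frac12}F_{r+1,a-\frac12}.$$
The terms of $\nqc(W)$ lie in $\CQ_a$. By (D), $t\varpi_r-l\alpha_r$ is a weight of $W$ exactly when $0\leq l\leq t$. So $B_l$ occurs in $\nqc(W)$ exactly for these $l$. By genericity, the first inequality excludes the terms with $l>t$ from Claim 1. In the second, every non-constant term of $F_{r\pm1,a-\frac12}$ involves a node other than $r$. So $B_l$ occurs in $\nqc(D)$ for $l\leq t$.

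\medskip
Let $T$ be the tensor product of $D$ with the $\CW^{(r)}_{a+j-x,x}$ for $0\leq j<t$, so that $\nqc(T)=\nqc(D)F_{r,x}^{\,t}$. Let $\Bm_0$ be its top e-weight. For $0\leq l\leq t$, Eq.\eqref{B} gives
$$\Bm_l:=\Bm_0B_l=\prod_{\substack{-1\leq j\leq t\\ j\neq l-1,\,l}}\frac{\Psi_{r,a+j}}{\Psi_{r,x}}\ \prod_{s=r\pm1}\frac{\Psi_{s,a+l-\frac12}}{\Psi_{s,x}}.$$
By Lemma \ref{lem:irr}, $\nqc(S(\Bm_l))=GF_{r,x}^{\,t}$.

\medskip
\noindent\emph{Claim 3.} Each $S(\Bm_l)$ is a composition factor of $T$.

By Claim 2, $\Bm_l$ is an e-weight of some composition factor $S(\Bm)$ of $T$, and $\Bm=\Bm_jB'$ with $0\leq j\leq t$ and $B'\in\CQ_x$. Thus $B_l=B_jB'B''$, where $B''$ is a monomial occurring in $\nqc(S(\Bm))$. Genericity forces $B'=1$. Then $\Bm=\Bm_j$, so $B''\in\CQ_x$ and $B''=1$ as well. Hence $\Bm=\Bm_l$.

\medskip
The $\Bm_l$ are distinct, so Claim 3 gives
$$(B_0+\dots+B_t)\,GF_{r,x}^{\,t}\leq\nqc(T)=\nqc(D)F_{r,x}^{\,t}.$$
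The series $F_{r,x}$ has non-negative coefficients and constant term $1$. So the inequality of Claim 2 is an equality.
\end{proof}

The module $T$, Claim 3 and the second half of Claim 2 are taken from the proof of \cite[Theorem 5.1]{Z}. Claim 1 replaces the use of the T-system there. The e-weight $\Be_n$ is an analog of the weight $\widetilde\Psi$ in the $Q\widetilde Q$-system of \cite{FH2}.

\begin{cor}\label{cor:TQ}
Let $1\leq r<N$ and let $k$ be generic. For $t\geq1$ and $a,b\in\BC$ we have in $K_0(\BGG)$
$$[D^{(r,t)}_{k,a}][\CW^{(r)}_{a-b+t-1,b}]=[D^{(r,0)}_{k+t,a+t}][\CW^{(r)}_{a-b-1,b}]+[D^{(r,t-1)}_{k,a}][\CW^{(r)}_{a-b+t,b}].$$
In particular,
$$[D^{(r,1)}_{k,k+\frac12}][\CW_{r,k+\frac12}]=[\CW_{r,k-\frac12}]\prod_{s=r\pm1}[\CW_{s,k+1}]+[\CW_{r,k+\frac32}]\prod_{s=r\pm1}[\CW_{s,k}].$$
\end{cor}
\begin{proof}
Take q-characters in the first identity and remove the common factor $\Psi_{r,b}^{-1}F_{r,b}\,G$. The left side becomes $\Bd^{(r,t)}_{k,a}\Psi_{r,a+t-1}(B_0+\dots+B_t)$. By Eq.\eqref{B}, its last term is $\Bd^{(r,0)}_{k+t,a+t}\Psi_{r,a-1}$. The other terms add up to $\Bd^{(r,t-1)}_{k,a}\Psi_{r,a+t}(B_0+\dots+B_{t-1})$. These are the two summands on the right, and $\qc$ is injective. For the second identity take $(t,a,b)=(1,k+\frac12,0)$ and factor the modules $D^{(r,0)}$ by Theorem \ref{thm:TQ}.
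\end{proof}

\begin{thebibliography}{99}

\bibitem{BFLMS} V.~Bazhanov, R.~Frassek, T.~{\L}ukowski, C.~Meneghelli and M.~Staudacher, \emph{Baxter Q-operators and representations of Yangians}, Nuclear Phys. B \textbf{850} (2011), 148--174.

\bibitem{BK} J.~Brundan and A.~Kleshchev, \emph{Representations of shifted Yangians and finite W-algebras}, Mem. Amer. Math. Soc. \textbf{196} (2008), no.~918.

\bibitem{C} A.~Cavalli, \emph{On representations of the elliptic quantum group $E_{\gamma,\tau}(\mathfrak{gl}_N)$}, Ph.D. thesis, ETH Z\"urich, 2001.

\bibitem{FJMM} B.~Feigin, M.~Jimbo, T.~Miwa and E.~Mukhin, \emph{Finite type modules and Bethe ansatz equations}, Ann. Henri Poincar\'e \textbf{18} (2017), 2543--2579.

\bibitem{F} G.~Felder, \emph{Elliptic quantum groups}, XIth International Congress of Mathematical Physics (Paris, 1994), International Press, 1995, 211--218.

\bibitem{FV} G.~Felder and A.~Varchenko, \emph{On representations of the elliptic quantum group $E_{\tau,\eta}(sl_2)$}, Comm. Math. Phys. \textbf{181} (1996), 741--761.

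\bibitem{FZ} G.~Felder and H.~Zhang, \emph{Baxter operators and asymptotic representations}, Selecta Math. \textbf{23} (2017), 2947--2975.

\bibitem{FKT} R.~Frassek, I.~Karpov and A.~Tsymbaliuk, \emph{Transfer matrices of rational spin chains via novel BGG-type resolutions}, arXiv:2112.12065.

\bibitem{FH} E.~Frenkel and D.~Hernandez, \emph{Baxter's relations and spectra of quantum integrable models}, Duke Math. J. \textbf{164} (2015), 2407--2460.

\bibitem{FH2} E.~Frenkel and D.~Hernandez, \emph{Spectra of quantum KdV Hamiltonians, Langlands duality, and affine opers}, Comm. Math. Phys. \textbf{362} (2018), 361--414.

\bibitem{FM} E.~Frenkel and E.~Mukhin, \emph{Combinatorics of q-characters of finite-dimensional representations of quantum affine algebras}, Comm. Math. Phys. \textbf{216} (2001), 23--57.

\bibitem{GV} I.~Gessel and G.~Viennot, \emph{Binomial determinants, paths, and hook length formulae}, Adv. Math. \textbf{58} (1985), 300--321.

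\bibitem{HJ} D.~Hernandez and M.~Jimbo, \emph{Asymptotic representations and Drinfeld rational fractions}, Compos. Math. \textbf{148} (2012), 1593--1623.

\bibitem{HL} D.~Hernandez and B.~Leclerc, \emph{Cluster algebras and category $\mathcal O$ for representations of Borel subalgebras of quantum affine algebras}, Algebra Number Theory \textbf{10} (2016), 2015--2052.

\bibitem{HN} D.~Hernandez and A.~Negu\c{t}, \emph{Borel and shifted category $\mathcal O$}, arXiv:2603.00928.

\bibitem{KLLPW} J.~Kamnitzer, A.~Labelle, A.~Leroux-Lapierre, T.~Pinet and A.~Weekes, \emph{Category $\mathcal O$ for truncated shifted Yangians and the bi-infinite Bott--Samelson variety}, arXiv:2607.04480.

\bibitem{K} H.~Konno, \emph{Elliptic quantum groups $U_{q,p}(\widehat{\mathfrak{gl}}_N)$ and $E_{q,p}(\widehat{\mathfrak{gl}}_N)$}, Adv. Stud. Pure Math. \textbf{76} (2018), 347--417.

\bibitem{KM} H.~Konno and K.~Motegi, \emph{Gelfand--Tsetlin bases for elliptic quantum groups}, arXiv:2408.09712.

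\bibitem{L} B.~Lindstr\"om, \emph{On the vector representations of induced matroids}, Bull. London Math. Soc. \textbf{5} (1973), 85--90.

\bibitem{MoY} A.~Molev and O.~Yakimova, \emph{Monomial bases and branching}, Transform. Groups \textbf{26} (2021).

\bibitem{MY} E.~Mukhin and C.~Young, \emph{Affinization of category $\mathcal O$ for quantum groups}, Trans. Amer. Math. Soc. \textbf{366} (2014), 4815--4847.

\bibitem{TV} V.~Tarasov and A.~Varchenko, \emph{Small elliptic quantum group $e_{\tau,\gamma}(\mathfrak{sl}_N)$}, Mosc. Math. J. \textbf{1} (2001), 243--286.

\bibitem{Z} H.~Zhang, \emph{Elliptic quantum groups and Baxter relations}, Algebra Number Theory \textbf{12} (2018), 599--647; arXiv:1706.07574.

\bibitem{Z2} H.~Zhang, \emph{Yangians and Baxter's relations}, arXiv:1808.02294.

\end{thebibliography}
\end{document}
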